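\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in,top=1.2in,bottom=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title[Causal perfect cocycles for It\^o equations]{Causal perfect cocycles for It\^o equations in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that It\^o equations in infinite dimensions with locally Lipschitz coefficients generate measurable random dynamical systems, with no smoothness, compactness or structural assumption on the noise. The cocycle identity holds everywhere, and the map at time $t$ depends only on the noise on $[0,t]$. The result covers semilinear equations with an arbitrary $C_0$-semigroup, the two-dimensional Navier--Stokes equations and singular delay equations. Continuity in the initial condition is false in this generality and is not asserted.
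\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the generation of random dynamical systems by It\^o equations whose phase space is a separable real Banach space $(E,|\cdot|)$. We use the notion of a measurable random dynamical system from \cite[Def.~1.1.1]{Ar}. To state the problem we first fix the noise and list the properties of solutions that will be needed.

Let $\Omega$ be the space of continuous paths $\omega:\R\to\R^{\N}$ with $\omega(0)=0$, and let $\mathbb{P}$ be the two-sided Wiener measure. The canonical process $W$ is a cylindrical Wiener process on $\ell^2$. We write $\theta_s\omega=\omega(s+\cdot)-\omega(s)$ and $\omega^+=\omega|_{[0,\infty)}$. The completed $\sigma$-field generated by the increments on $[s,t]$ is $\F_{s,t}$, and $\F_t=\F_{-\infty,t}$. The norm of $L^p(\mathbb{P})$ is $\|\cdot\|_p$, and for a process $Y$ we set $\|Y\|_{p,I}=\|\sup_{t\in I}|Y_t|\|_p$.

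Throughout the paper we assume the following.
\begin{enumerate}
\item[(E)] There are a Banach space $\Z$ with an unconditional basis and Lipschitz maps $\iota:E\to\Z$, $\pi:\Z\to E$ such that $\pi\circ\iota$ is the identity.
\end{enumerate}
For Hilbert spaces one takes $\Z=E$. The space of continuous functions on a compact metric space satisfies (E) with $\Z=c_0$. Indeed, it has a bi-Lipschitz embedding into $c_0$ \cite{Ah}, and Lipschitz maps with values in it extend to any larger metric space \cite[Ch.~1]{BL}.

Let $K$ be either $E$ or a closed ball centred at $0$. Consider a Borel map $X:\Omega\times K\to C([0,\infty);K)$ that depends on $\omega$ only through $\omega^+$. We think of $X_t(x)=X(\omega,x)(t)$ as the solution started at $x$, and write $X_{s,t}(x)=X_{t-s}(\theta_s\omega,x)$. We call $X$ a \emph{Lipschitz system on $K$} if the following conditions hold.
\begin{enumerate}[(LS~1)]
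\item For every $x\in K$ and $s\ge0$, the variable $X_s(x)$ is $\F_{0,s}$-measurable, and almost surely $X_0(x)=x$ and
\[
X_t(x)=X_{s,t}(X_s(x))\quad\text{for all }t\ge s.
\]
\item For all $p\ge 2$ and $T>0$ there is $C_{p,T}$ such that
\[
\|X(x)-X(y)\|_{p,[0,T]}\le C_{p,T}|x-y|,\qquad x,y\in K.
\]
\item There are a deterministic, jointly continuous semiflow $(S_t)_{t\ge0}$ on $K$ and $\beta\in(0,1]$ such that, for all $p\ge2$, $h\in[0,1]$ and $x,y\in K$,
\[
|S_hx-S_hy|\le C|x-y|,\qquad |S_h0|\le Ch^\beta,
\]
\[
\|X(x)-S_\cdot x\|_{p,[0,h]}\le C_p\,h^\beta(1+|x|).
\]
\end{enumerate}
In applications $S$ is obtained by removing the noise and the lower order terms from the equation. No modulus of continuity is imposed on $t\mapsto S_tx$ for $x\neq0$.

Locally Lipschitz coefficients are handled by truncation. A \emph{locally Lipschitz system} is a sequence $(X^R)_{R\in\N}$ of Lipschitz systems on sets $K^R\supset\{|x|\le R\}$ with the following property, where $\tau^R(x)=\inf\{t:|X^R_t(x)|\ge R\}$.
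\begin{enumerate}[(LS~1)]\setcounter{enumi}{3}
\item If $|x|<R<R'$, then almost surely $X^R(x)=X^{R'}(x)$ on $[0,\tau^R(x))$.
\end{enumerate}
The solution $X_t(x)=\lim_RX^R_t(x)$ is then defined up to the explosion time $\tau(x)=\lim_R\tau^R(x)$. A Lipschitz system on $E$ is the special case $X^R=X$.

The null set in (LS~1) depends on $s$ and on $x$. The problem is to remove it. We look for a $\theta$-invariant Borel set $\Omega_0$ of full measure and a Borel map $\varphi:[0,\infty)\times\Omega_0\times E\to E$ with the following properties.
\begin{enumerate}[(RD~1)]
\item For all $\omega\in\Omega_0$, $x\in E$ and $s,t\ge0$,
\[
\varphi(0,\omega,x)=x,\qquad \varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x)).
\]
\item If $\omega,\omega'\in\Omega_0$ agree on $[0,t]$, then $\varphi(t,\omega,x)=\varphi(t,\omega',x)$ for all $x\in E$.
\item For every finite stopping time $\sigma\ge0$ and every $\F_\sigma$-measurable $E$-valued variable $\xi$, almost surely
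\[
\varphi(t,\theta_\sigma\omega,\xi)=X_t(\theta_\sigma\omega,\xi)\quad\text{for all }t<\tau(\theta_\sigma\omega,\xi).
\]
\end{enumerate}
Such a map will be called a \emph{causal perfect cocycle} for the system. By (RD~1) it is a measurable random dynamical system. It can be extended to all of $\Omega$ by setting $\varphi(t,\omega,x)=x$ for $\omega\notin\Omega_0$.

Our main result, Theorem~\ref{thm:main}, states that \emph{every locally Lipschitz system has a causal perfect cocycle}.

In finite dimensions, Kolmogorov's criterion gives a version of the solution that is continuous in $x$, and the perfection theorems of \cite{AS,KS} turn it into a cocycle. That criterion is not available in infinite dimensions. How to obtain a random dynamical system from a general It\^o SPDE, in the presence of uncountably many exceptional sets, is a long-standing question; see the introduction of \cite{HN}. The positive results known to us rely on a special structure. Additive noise and certain linear noises are treated in \cite{Fl,MZZ,GP}. Pathwise integration applies to parabolic equations with smooth noise coefficients \cite{GLS,HN}; in \cite{HN} the semigroup is analytic, and the coefficient is bounded, smoothing and three times differentiable. A flow for the one-dimensional Allen--Cahn equation with multiplicative space-time white noise was recently constructed in \cite{EW}. For singular delay equations, a cocycle on a field of Banach spaces that depend on $\omega$ is built in \cite{GRS}. Pathwise formulas such as that of \cite{Ka} need only Lipschitz coefficients, but their exceptional sets depend on the data.

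Many authors include continuity in $x$ in the definition of a random dynamical system. With that definition the answer for Lipschitz equations is known to be negative \cite{Sk,Mo}; we recall an example in Section~\ref{sec:skorokhod}. For locally Lipschitz equations it is negative even in the plane \cite{LS}. So a general theorem can only concern measurable cocycles, and it must allow exceptional pairs $(\omega,x)$ whose trajectories are not solutions. We do not determine which equations have a continuous flow. We do show that, for a Lipschitz system on $E$, our cocycle coincides with the continuous flow whenever one exists.

Our method comes from the work of Raimond and Riabov \cite{RR} on stochastic flows in locally compact spaces; see also \cite{Ri}. They fix a countable skeleton of trajectories and obtain all other trajectories as limit points of the skeleton. A Borel--Cantelli argument gives the flow property at any given stopping time. They then reach the flow property at all times by restarting trajectories, finitely often, on a closed set containing the bifurcation points.

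We follow the same plan, but in our setting the skeleton is not relatively compact and trajectories need not coalesce. The new ingredient is a rule for choosing the approximating trajectory that is Lipschitz in the point being approximated. The approximation error along a solution is then a random field whose parameter is the restarting time. This parameter is one-dimensional, whatever the dimension of $E$, so chaining gives the flow property at all times simultaneously. To obtain invariance under $\theta$ we discard a Lebesgue null set of time grids, a device familiar from the perfection arguments of \cite{Wa,AS}.

Section~\ref{sec:det} is deterministic. There we define admissible paths, and in Theorem~\ref{thm:det} we build a cocycle out of them.

In Section~\ref{sec:stoch} we construct the skeleton of a Lipschitz system. The main estimate is Proposition~\ref{prop:regular}, which shows that solutions are admissible. Theorem~\ref{thm:main} follows.

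Section~\ref{sec:examples} contains the applications. Semilinear equations are treated in Section~\ref{sec:semilinear}, locally monotone equations in Section~\ref{sec:variational}, and delay equations in Section~\ref{sec:delay}. Two elementary lemmas are proved in the Appendix.

\section{Cocycles built from admissible paths}\label{sec:det}

In this section the following objects are given for each $R\in\N$:
\begin{itemize}
\item a closed set $K^R\supset\{|x|\le R\}$ and a jointly continuous semiflow $S^R$ on it;
\item Borel maps $\Phi^{R,n}:\Omega\times K^R\to C([0,\infty);E)$, $n\in\N$, which are continuous in the second variable and depend on $\omega$ only through $\omega^+$.
\end{itemize}
For $r\le u$ we write $\Phi^{R,n}_{r,u}(\omega,x)=\Phi^{R,n}(\theta_r\omega,x)(u-r)$. In Section~\ref{sec:regular} we single out the paths that these maps reconstruct from each of their points. In Section~\ref{sec:admissible} we enlarge this class so that it is stable under concatenation and shifts. The cocycle is defined in Section~\ref{sec:restart}.

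\subsection{Regular paths}\label{sec:regular}

Let $\omega\in\Omega$, $o\in\R$ and $\gamma\in C([a,b];K^R)$. Set
\begin{equation}\label{eq:defect}
\Delta^{R,o}_n(\omega,\gamma)=\sup\big|\Phi^{R,n}_{r,u}\big(\omega,S^R_{r-t}\gamma(t)\big)-\gamma(u)\big|,
\end{equation}
where the supremum runs over all $t,r,u$ such that
\[
r\in o+2^{-n}\mathbb{Z},\qquad a\le t\le r<u\le b,\qquad r-t\le2^{-n}.
\]
An empty supremum is $0$. In words, we move $\gamma(t)$ deterministically to the next grid time, and from there we follow $\Phi^{R,n}$.

\begin{definition}
A path $\gamma\in C([a,b];E)$ is $(R,o)$-regular for $\omega$ if it takes values in $K^R$ and $\Delta^{R,o}_n(\omega,\gamma)\to0$ as $n\to\infty$.
\end{definition}

\begin{lemma}\label{lem:regular}
The restriction of an $(R,o)$-regular path to a closed subinterval is $(R,o)$-regular. Two $(R,o)$-regular paths on $[a,b]$ that agree at time $a$ are equal.
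\end{lemma}

\begin{proof}
Restricting the path can only decrease \eqref{eq:defect}. Let $\gamma,\gamma'$ be regular with $\gamma(a)=\gamma'(a)$, and let $u\in(a,b]$. For large $n$ the first grid point $r\ge a$ is smaller than $u$. Taking $t=a$ in \eqref{eq:defect} gives
\[
|\gamma(u)-\gamma'(u)|\le\Delta^{R,o}_n(\omega,\gamma)+\Delta^{R,o}_n(\omega,\gamma')\to0.\qedhere
\]
\end{proof}

\subsection{Admissible paths}\label{sec:admissible}

A concatenation of regular paths need not be regular: approximations started before the junction may leave the path after it. Such junctions play the role of the bifurcation points of \cite{RR}, and we allow finitely many of them. A path is \emph{piecewise $(R,o)$-regular} if its interval of definition can be divided into finitely many closed intervals on each of which it is $(R,o)$-regular.

\begin{definition}
A path $\gamma\in C([a,b];E)$ is admissible for $\omega$ if, for all sufficiently large $R$, it is piecewise $(R,o)$-regular for Lebesgue almost every $o\in\R$.
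\end{definition}

\begin{lemma}\label{lem:admissible}
Admissible paths have the following properties.
\begin{enumerate}[(i)]
\item Restrictions and concatenations of paths admissible for $\omega$ are admissible for $\omega$.
\item Two paths on $[a,b]$ that are admissible for $\omega$ and agree at time $a$ are equal.
\item For $c\in\R$, a path $\gamma$ is admissible for $\omega$ if and only if $\gamma(c+\cdot)$ is admissible for $\theta_c\omega$.
\item The set of $(b,\omega,\gamma)\in[0,\infty)\times\Omega\times C([0,\infty);E)$ such that $\gamma|_{[0,b]}$ is admissible for $\omega$ is Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from the definition and Lemma~\ref{lem:regular}. For (ii), choose a pair $(R,o)$ for which both paths are piecewise regular. Take a common refinement of the two partitions and apply Lemma~\ref{lem:regular} on its intervals in turn. Statement (iii) follows from the identity
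\[
\Delta^{R,o}_n(\theta_c\omega,\gamma(c+\cdot))=\Delta^{R,o+c}_n(\omega,\gamma).
\]

We prove (iv). Fix $R$, and call an interval regular if the restriction of $\gamma$ to it is $(R,o)$-regular. The expression in \eqref{eq:defect} is continuous in $(t,u)$, so the supremum can be taken over countably many Borel choices of $(t,r,u)$. Hence the regularity of $[c,d]$ is a Borel condition on $(o,\omega,\gamma,c,d)$.

Let $\Sigma$ be obtained by removing from $[0,b]$ the interiors of all its regular subintervals with rational endpoints. The compact set $\Sigma$ is a countable intersection of compact sets that depend on $(o,b,\omega,\gamma)$ in a Borel way, so it is a Borel function of these data. We claim that $\gamma|_{[0,b]}$ is piecewise regular if and only if
\begin{itemize}
\item $\Sigma$ is finite, and
\item for each $c\in\Sigma$ there is $k\in\N$ such that $[c-\frac1k,c]\cap[0,b]$ and $[c,c+\frac1k]\cap[0,b]$ are regular.
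\end{itemize}
Indeed, $\Sigma$ is contained in the set of endpoints of any partition into regular intervals, and this gives both conditions. Conversely, under the two conditions each point of $[0,b]$ has a neighbourhood covered by at most two regular intervals, and compactness gives a partition.

Finiteness of $\Sigma$ is a Borel condition, and the points of a finite set, listed in increasing order, are Borel functions of that set. So piecewise regularity is a Borel condition on $(o,b,\omega,\gamma)$. By Fubini's theorem the quantifier ``for almost every $o$'' preserves Borel sets. The quantifiers over $R$ are countable, and (iv) follows.
\end{proof}

\subsection{Restarting at the origin}\label{sec:restart}

Fix $\omega$. For $(s,x)\in\R\times E$ let $I(s,x)$ be the set of $t\ge s$ for which there is an admissible path $\gamma$ on $[s,t]$ with $\gamma(s)=x$. For such $t$ put $\psi_{s,t}(x)=\gamma(t)$. By Lemma~\ref{lem:admissible}, $\psi$ is well defined and $I(s,x)$ is an interval containing $s$, possibly equal to $\{s\}$. Moreover, if $t\in I(s,x)$ and $y=\psi_{s,t}(x)$, then
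\begin{equation}\label{eq:partial}
I(t,y)=I(s,x)\cap[t,\infty),\qquad \psi_{t,u}(y)=\psi_{s,u}(x)\quad\text{for }u\in I(t,y).
\end{equation}
Set $\zeta(\omega,x)=\sup I(0,x)$. Lemma~\ref{lem:admissible}(iii) gives $\sup I(s,x)=s+\zeta(\theta_s\omega,x)$.

When an admissible path cannot be continued, we restart it at the origin. Put $\sigma_0=s$, $z_0=x$, and, as long as $\sigma_k<\infty$,
\[
\sigma_{k+1}=\sup I(\sigma_k,z_k),\qquad z_{k+1}=0.
\]
For $t\ge s$ define
\begin{equation}\label{eq:phi}
\varphi_{s,t}(\omega,x)=\psi_{\sigma_k,t}(z_k),\qquad k=\min\{j:t\in I(\sigma_j,z_j)\},
\end{equation}
provided that such an index exists. Finally, let $\varphi(t,\omega,x)=\varphi_{0,t}(\omega,x)$.

\begin{theorem}\label{thm:det}
Let $\Omega_0\subset\Omega$ be a $\theta$-invariant Borel set with the following two properties.
\begin{enumerate}[(D~1)]
\item For all $\omega\in\Omega_0$ and $m\in\N$, $\inf_{|s|\le m}\zeta(\theta_s\omega,0)>0$.
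\item If $\omega,\omega'\in\Omega_0$ agree on $[0,t]$, then they have the same admissible paths on every subinterval of $[0,t]$.
\end{enumerate}
Then $\varphi$ is a Borel map from $[0,\infty)\times\Omega_0\times E$ to $E$ that satisfies \emph{(RD~1)} and \emph{(RD~2)}. Each trajectory $\varphi(\cdot,\omega,x)$ is continuous outside a locally finite set of times. If $\gamma$ is admissible for $\omega\in\Omega_0$ on $[s,t]$, then $\varphi(t-s,\theta_s\omega,\gamma(s))=\gamma(t)$.
\end{theorem}

\begin{proof}
For $k\ge1$ we have $\sigma_{k+1}-\sigma_k=\zeta(\theta_{\sigma_k}\omega,0)$. So by (D~1) the sequence $(\sigma_k)$ either reaches $\infty$ or tends to $\infty$. Since $[\sigma_k,\sigma_{k+1})\subset I(\sigma_k,z_k)$, formula \eqref{eq:phi} defines $\varphi_{s,t}$ for all $t\ge s$, and the trajectory is continuous outside $\{\sigma_k:k\ge1\}$. By Lemma~\ref{lem:admissible}(iii),
\begin{equation}\label{eq:shift}
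\varphi_{s,t}(\omega,x)=\varphi(t-s,\theta_s\omega,x).
\end{equation}
The last assertion of the theorem follows from \eqref{eq:phi} and \eqref{eq:shift}.

We check measurability. Let $\mathcal{A}$ be the set of triples $(t,\omega,\gamma)$ such that $\gamma$ is admissible for $\omega$ on $[0,t]$ and constant on $[t,\infty)$. By Lemma~\ref{lem:admissible}, $\mathcal{A}$ is Borel and the continuous map $(t,\omega,\gamma)\mapsto(t,\omega,\gamma(0))$ is injective on it. By the Lusin--Souslin theorem \cite[Th.~15.1]{Ke}, this map has a Borel image and a Borel inverse. Thus $\{(t,\omega,x):t\in I(0,x)\}$ is Borel, and $\psi_{0,t}(x)$ is a Borel function on this set. The function $\zeta$ is a supremum over rational $t$, so it is Borel. Hence the times $\sigma_k$ and the map $\varphi$ are Borel.

We check (RD~1). Clearly $\varphi_{s,s}$ is the identity. Let $s\le t\le u$, let $k$ be the index in \eqref{eq:phi}, and let $y=\varphi_{s,t}(\omega,x)$. For $j<k$ we have $\sigma_j\le t$ and $t\notin I(\sigma_j,z_j)$, so $u\notin I(\sigma_j,z_j)$. By \eqref{eq:partial},
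\[
I(t,y)=I(\sigma_k,z_k)\cap[t,\infty),
\]
and $\psi_{t,\cdot}(y)=\psi_{\sigma_k,\cdot}(z_k)$ on this interval. In particular, the restarting times of the trajectory from $(t,y)$ are $\sigma_{k+1},\sigma_{k+2},\dots$. Formula \eqref{eq:phi} now gives $\varphi_{t,u}(\omega,y)=\varphi_{s,u}(\omega,x)$. Together with \eqref{eq:shift}, this is (RD~1).

We check (RD~2). Let $\omega,\omega'\in\Omega_0$ agree on $[0,t]$, and start from $(0,x)$. Suppose that $\sigma_j\le t$ is the same for $\omega$ and $\omega'$, as is the case for $j=0$. By (D~2), the set $I(\sigma_j,z_j)\cap[0,t]$ and the path $\psi_{\sigma_j,\cdot}(z_j)$ on it are the same for $\omega$ and $\omega'$. If this set contains $t$, then $\varphi(t,\omega,x)=\varphi(t,\omega',x)$. Otherwise its supremum is $\sigma_{j+1}$, and we pass to $j+1$. The procedure ends after finitely many steps.
\end{proof}

\section{Causal perfect cocycles for locally Lipschitz systems}\label{sec:stoch}

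In Sections~\ref{sec:skeleton} and~\ref{sec:alltimes}, $X$ is a Lipschitz system on $K$, and we omit the index $R$. We construct the maps $\Phi^n$ from a skeleton of $X$ and prove that solutions are regular. Condition (D~1) is verified in Section~\ref{sec:origin}, and the main theorem is proved in Section~\ref{sec:main}.

We use the following observation repeatedly. The path $(\theta_r\omega)^+$ is independent of $\F_r$. So, by Fubini's theorem, an $L^p$ estimate for deterministic initial points also holds for $\F_r$-measurable initial points at time $r$, with $|x|$ and $|x-y|$ replaced by their $L^p$ norms. For instance, iterating (LS~3) over unit intervals gives
\begin{equation}\label{eq:moment}
\|X(x)\|_{p,[0,T]}\le C_{p,T}(1+|x|).
\end{equation}

\subsection{The skeleton and the maps $\Phi^n$}\label{sec:skeleton}

The radial retraction of $E$ onto a ball is Lipschitz. After composing with it, we may assume that the map $\pi$ in (E) takes values in $K$ and that $\pi\circ\iota$ is the identity on $K$. Let $\Z_N$ be the span of the first $N$ basis vectors of $\Z$, and let $\mathcal{Q}$ be the set of finite linear combinations of basis vectors with rational coefficients. The \emph{skeleton} of $X$ is the countable family $(X(\pi z):z\in\mathcal{Q})$.

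Let $T_\varepsilon$ be the thresholding map of Lemma~\ref{lem:threshold}, and set $J_n=T_{2^{-n}}\circ\iota$. Then $J_n$ maps each compact subset of $K$ into some $\Z_N$, and
\begin{equation}\label{eq:J}
|\pi J_nx-\pi J_ny|\le C|x-y|,\qquad|\pi J_nx-x|\le C2^{-n},\qquad x,y\in K,
\end{equation}
with $C$ independent of $n$.

\begin{lemma}\label{lem:Phi}
There are a Borel set $\Omega_1$ of full measure and Borel maps $\Phi^n:\Omega\times K\to C([0,\infty);E)$, continuous in $x$ and depending on $\omega$ only through $\omega^+$, such that:
\begin{enumerate}[(i)]
\item for each $n$ and $x\in K$, almost surely $\Phi^n(x)=X(\pi J_nx)$;
\item with constants independent of $n$,
\[
\|\Phi^n(x)-\Phi^n(y)\|_{p,[0,T]}\le C_{p,T}|x-y|,\qquad\|\Phi^n(x)-X(x)\|_{p,[0,T]}\le C_{p,T}2^{-n};
\]
\item if $\omega,\omega'\in\Omega_1$ agree on $[0,t]$, then $\Phi^n(\omega,x)=\Phi^n(\omega',x)$ on $[0,t]$ for all $n$ and $x$.
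\end{enumerate}
\end{lemma}

\begin{proof}
Apply Kolmogorov's criterion on $\Z_N$, using (LS~2) with $p>N$. Almost surely, for all $N,T\in\N$, the map $z\mapsto X(\pi z)|_{[0,T]}$ is uniformly continuous on bounded subsets of $\mathcal{Q}\cap\Z_N$. By (LS~1), for each $z\in\mathcal{Q}$ and each rational $t\ge0$ we can choose a Borel function of $\omega|_{[0,t]}$ that equals $X_t(\pi z)$ almost surely. Let $\Omega_1$ be the set on which these countably many statements hold. It is determined by $\omega^+$.

For $\omega\in\Omega_1$, extend the skeleton by continuity to each $\Z_N$. This defines $\Phi(\omega,z)$ for $z\in\bigcup_N\Z_N$. For $\omega\notin\Omega_1$ put $\Phi(\omega,z)=0$. By (LS~2), $\Phi(z)=X(\pi z)$ almost surely for each $z$.

Set $\Phi^n(\omega,x)=\Phi(\omega,J_nx)$. The map $J_n$ is continuous, and it sends a convergent sequence together with its limit into a single $\Z_N$. So $\Phi^n$ is continuous in $x$. Being Borel in $\omega$, it is jointly Borel. Statement (i) is clear, and (ii) follows from (i), (LS~2) and \eqref{eq:J}. The equality in (iii) holds for skeleton trajectories at rational times, and it extends by continuity.
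\end{proof}

The pathwise modulus of continuity of $\Phi^n$ may be arbitrarily bad. We will only use that $\Phi^n$ is continuous and that the bounds in (ii) are uniform in $n$.

\subsection{Regularity of solutions}\label{sec:alltimes}

The next proposition replaces the flow property at stopping times that is used in \cite{RR}. It applies to finite-dimensional families of solutions.

\begin{proposition}\label{prop:regular}
Let $\Lambda=[0,1]^k$, let $s:\Lambda\to[a,b]$ be continuous, and let $\lambda\mapsto Y^\lambda$ be a random continuous map from $\Lambda$ to $C([a,b];K)$. Assume that:
\begin{enumerate}[(i)]
\item there is $\alpha>0$ such that, for every $p\ge2$,
\[
\|Y^\lambda\|_{p,[a,b]}\le C_p,\qquad\|Y^\lambda-Y^{\lambda'}\|_{p,[a,b]}\le C_p|\lambda-\lambda'|^\alpha;
\]
\item for all $\lambda$ and $r\in[s(\lambda),b]$, the variable $Y^\lambda_r$ is $\F_r$-measurable, and almost surely $Y^\lambda=X_{r,\cdot}(Y^\lambda_r)$ on $[r,b]$.
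\end{enumerate}
Then almost surely, for almost every $o$, all the paths $Y^\lambda|_{[s(\lambda),b]}$, $\lambda\in\Lambda$, are $o$-regular.
\end{proposition}

\begin{proof}
The constants below may depend on $p$, but not on $o$, $n$ or $r$. By (i), (ii) and (LS~3),
\begin{equation}\label{eq:predict}
\|Y^\lambda_{t'}-S_{t'-t}Y^\lambda_t\|_p\le C(t'-t)^\beta\qquad\text{if }s(\lambda)\le t\le t'\le\min(t+1,b).
\end{equation}
Fix $o$, $n$ and a point $r\in(o+2^{-n}\mathbb{Z})\cap[a,b)$. Consider the parameter set
\[
U=\{(\lambda,t):s(\lambda)\le t\le r,\ r-t\le2^{-n}\},
\]
which lies in a unit cube of $\R^{k+1}$. For $(\lambda,t)\in U$ put
\[
\xi_{\lambda,t}=S_{r-t}Y^\lambda_t,\qquad \Xi_{\lambda,t}=\Phi^n_{r,\cdot}(\xi_{\lambda,t})-Y^\lambda\in C([r,b];E).
\]
The field $\Xi$ has continuous sample paths on $U$, because $Y$, $S$ and $\Phi^n$ are continuous. The variables $\xi_{\lambda,t}$ are $\F_r$-measurable.

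We first bound the size of $\Xi$. By \eqref{eq:predict} we have $\|\xi_{\lambda,t}-Y^\lambda_r\|_p\le C2^{-n\beta}$. By (ii), almost surely
\[
\Xi_{\lambda,t}=\big(\Phi^n_{r,\cdot}(\xi_{\lambda,t})-\Phi^n_{r,\cdot}(Y^\lambda_r)\big)+\big(\Phi^n_{r,\cdot}(Y^\lambda_r)-X_{r,\cdot}(Y^\lambda_r)\big).
\]
Lemma~\ref{lem:Phi}(ii) therefore gives
\begin{equation}\label{eq:size}
\|\Xi_{\lambda,t}\|_{p,[r,b]}\le C2^{-n\beta}.
\end{equation}

Next we bound the increments. Let $(\lambda,t),(\lambda',t')\in U$ with $t\le t'$. Since $S_{r-t}=S_{r-t'}S_{t'-t}$ and $S_{r-t'}$ is Lipschitz,
\[
|\xi_{\lambda,t}-\xi_{\lambda',t'}|\le C|S_{t'-t}Y^\lambda_t-Y^\lambda_{t'}|+C|Y^\lambda_{t'}-Y^{\lambda'}_{t'}|.
\]
By \eqref{eq:predict}, (i) and Lemma~\ref{lem:Phi}(ii),
\begin{equation}\label{eq:incr}
\|\Xi_{\lambda,t}-\Xi_{\lambda',t'}\|_{p,[r,b]}\le C\big(|t-t'|^\beta+|\lambda-\lambda'|^\alpha\big).
\end{equation}

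Choose $p$ such that $p\min(\alpha,\beta)>2(k+1)$. By \eqref{eq:size}, \eqref{eq:incr} and Lemma~\ref{lem:chaining},
\[
\mathbb{E}\sup_{(\lambda,t)\in U}\ \sup_{u\in[r,b]}|\Xi_{\lambda,t}(u)|^p\le C2^{-np\beta/2}.
\]
There are at most $2^n(b-a)+1$ grid points $r$. Summing over them, we obtain
\[
\mathbb{E}\sup_{\lambda\in\Lambda}\Delta^o_n\big(\omega,Y^\lambda|_{[s(\lambda),b]}\big)^p\le C2^{-n(p\beta/2-1)}.
\]
The right-hand side is summable in $n$, since $p\beta>2$. So for each $o$ the supremum on the left tends to $0$ almost surely. This supremum is a universally measurable function of $(o,\omega)$, and Fubini's theorem completes the proof.
\end{proof}

\subsection{Solutions started at the origin}\label{sec:origin}

From now on $(X^R)$ is a locally Lipschitz system. For each $R$, let $S^R$ be the semiflow in (LS~3), and let $\Phi^{R,n}$ and $\Omega^R_1$ be given by Lemma~\ref{lem:Phi}. When $X^R=X$ for all $R$, we make the same choices for all $R$. The notions of Section~\ref{sec:det} refer to these data.

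\begin{lemma}\label{lem:origin}
Almost surely, $\inf_{|s|\le m}\zeta(\theta_s\omega,0)>0$ for every $m\in\N$. For a Lipschitz system on $E$, almost surely $\zeta(\theta_s\omega,0)=\infty$ for all $s\in\R$.
\end{lemma}

\begin{proof}
Fix $m$ and $R$, and let $I=[-m,m]$. For $s,t\in I$ set $Y^{R,s}_t=X^R_{s,\max(s,t)}(0)$. Let $s\le s'\le s+1$. By (LS~3),
\[
\|Y^{R,s}\|_{p,[s,s']}\le C(s'-s)^\beta.
\]
On $[s',m]$ we have $Y^{R,s}=X^R_{s',\cdot}(Y^{R,s}_{s'})$ almost surely. Hence, by (LS~2),
\[
\|Y^{R,s}-Y^{R,s'}\|_{p,I}\le C(s'-s)^\beta.
\]
By Kolmogorov's criterion we may take a version for which $s\mapsto Y^{R,s}\in C(I;K^R)$ is continuous. It satisfies $Y^{R,s}_t=0$ whenever $t\le s$.

In view of \eqref{eq:moment} and (LS~1), Proposition~\ref{prop:regular} applies to this family, with the starting time as parameter. So almost surely, for every $R$ and almost every $o$, all the paths $Y^{R,s}|_{[s,m]}$ are $(R,o)$-regular. If $X^R$ does not depend on $R$, these paths are admissible. Since $m$ is arbitrary, the second statement follows.

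In general, $(s,t)\mapsto Y^{1,s}_t$ is uniformly continuous on $I^2$. So there is a random $\delta\in(0,1]$ such that $|Y^{1,s}_t|<1$ whenever $t\le s+\delta$. By (LS~4), almost surely
\[
Y^{R,s}_t=Y^{1,s}_t\qquad\text{for all }R\text{ and all }t\in I\text{ with }t\le s+\delta.
\]
This holds first for rational $s$, and then for all $s\in I$ by continuity. Thus $Y^{1,s}|_{[s,s+\delta]}$ is admissible for $|s|\le m-1$, and $\zeta(\theta_s\omega,0)\ge\delta$ for these $s$.
\end{proof}

\subsection{Existence of a causal perfect cocycle}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $E$ satisfy \emph{(E)}. Every locally Lipschitz system on $E$ has a causal perfect cocycle $\varphi$. Each trajectory of $\varphi$ is continuous outside a locally finite set of times.
\end{theorem}

\begin{proof}
The set $A$ of all $\omega$ that satisfy the inequalities in (D~1) is $\theta$-invariant. By Lemma~\ref{lem:origin} it contains a Borel set $A_1$ of full measure. Define
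\[
\Omega_0=\Big\{\omega:\ \theta_r\omega\in A_1\cap\bigcap_R\Omega^R_1\ \text{for almost every }r\in\R\Big\}.
\]
This set is $\theta$-invariant. By Fubini's theorem it is Borel and has full measure. Each of its elements is a shift of an element of $A$, so $\Omega_0\subset A$ and (D~1) holds.

Let $\omega,\omega'\in\Omega_0$ agree on $[0,t]$. For almost every $o$, both $\theta_r\omega$ and $\theta_r\omega'$ belong to $\bigcap_R\Omega^R_1$ for all $r$ in the countable set $\bigcup_n(o+2^{-n}\mathbb{Z})$. If such an $r$ lies in $[0,t]$, then $\theta_r\omega$ and $\theta_r\omega'$ agree on $[0,t-r]$. Lemma~\ref{lem:Phi}(iii) then shows that
\[
\Delta^{R,o}_n(\omega,\gamma)=\Delta^{R,o}_n(\omega',\gamma)
\]
for every path $\gamma$ in $K^R$ defined on a subinterval of $[0,t]$. This proves (D~2). Theorem~\ref{thm:det} now gives all the assertions except (RD~3).

Let $B$ be the set of pairs $(\omega,x)$ such that, for all $R'>R>|x|$ and all $m\in\N$:
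\begin{itemize}
\item $X^R_0(x)=x$, and $X^R(x)=X^{R'}(x)$ on $[0,\tau^R(x))$;
\item $X^R(x)|_{[0,m]}$ is $(R,o)$-regular for almost every $o$.
\end{itemize}
The set $B$ is Borel and is determined by $(\omega^+,x)$. By (LS~1), (LS~4) and Proposition~\ref{prop:regular}, applied to a family that does not depend on $\lambda$, we have $\mathbb{P}[(\omega,x)\in B]=1$ for each $x$.

Let $(\omega,x)\in B$ with $\omega\in\Omega_0$, and let $t<\tau(\omega,x)$. Then $X(x)=X^R(x)$ on $[0,t]$ for all large $R$, so $X(x)|_{[0,t]}$ is admissible. By Theorem~\ref{thm:det}, $\varphi(t,\omega,x)=X_t(\omega,x)$.

Finally, let $\sigma$ and $\xi$ be as in (RD~3). The path $(\theta_\sigma\omega)^+$ is a Wiener path independent of $\F_\sigma$, so $(\theta_\sigma\omega,\xi)\in B$ almost surely. By invariance, $\theta_\sigma\omega\in\Omega_0$ almost surely. This proves (RD~3).
\end{proof}

For globally Lipschitz equations the cocycle has further regularity. Statement (ii) below is a form of the strong $\Delta$-completeness studied in finite dimensions in \cite{SS}. Here a single cocycle serves for all the families.

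\begin{proposition}\label{prop:continuity}
Let $X$ be a Lipschitz system on $E$, and let $\varphi$ be the cocycle constructed above.
\begin{enumerate}[(i)]
\item Almost surely, for all $x\in E$, the trajectory $\varphi(\cdot,\omega,x)$ has at most one discontinuity.
\item For every H\"older map $g:[0,1]^k\to E$, the map $(t,\lambda)\mapsto\varphi(t,\omega,g(\lambda))$ is almost surely continuous.
\item Let $\Psi_{s,t}(x)$ be a random flow that is almost surely continuous in $(s,t,x)$, with $\Psi_{s,s}$ the identity and $\Psi_{t,u}\circ\Psi_{s,t}=\Psi_{s,u}$ for all $s\le t\le u$. Suppose that $\Psi_{s,\cdot}(x)=X_{s,\cdot}(x)$ almost surely for each $(s,x)$. Then almost surely
\[
\varphi(t-s,\theta_s\omega,x)=\Psi_{s,t}(x)\qquad\text{for all }s\le t\text{ and all }x\in E.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By the second statement of Lemma~\ref{lem:origin}, a trajectory is restarted at most once. This gives (i).

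For (ii), (LS~2) and Kolmogorov's criterion give a version $Y^\lambda$ of $X(g(\lambda))$ that is continuous in $\lambda$. It satisfies $Y^\lambda_0=g(\lambda)$ for all $\lambda$. By Proposition~\ref{prop:regular}, almost surely all these paths are admissible on every $[0,m]$. Hence $\varphi(\cdot,\omega,g(\lambda))=Y^\lambda$ for all $\lambda$.

For (iii), fix $r$. By Lemma~\ref{lem:Phi}(i) and continuity in $x$, almost surely
\[
\Phi^n_{r,\cdot}(x)=\Psi_{r,\cdot}(\pi J_nx)\qquad\text{for all }n\text{ and }x.
\]
By Fubini's theorem, almost surely this holds at all grid points $r$ for almost every $o$. Fix such $\omega$ and $o$, and let $\gamma=\Psi_{s,\cdot}(x)$ on an interval $[s,b]$. Then $\gamma(u)=\Psi_{r,u}(\gamma(r))$. By \eqref{eq:J} and the continuity of $S$ and $\gamma$,
\[
\sup_{0\le r-t\le2^{-n}}|\pi J_nS_{r-t}\gamma(t)-\gamma(r)|\to0.
\]
The set $\{(r,u,\gamma(r)):s\le r\le u\le b\}$ is compact and $\Psi$ is continuous, so $\Delta^o_n(\omega,\gamma)\to0$. Thus every trajectory of $\Psi$ is admissible, and Theorem~\ref{thm:det} gives the claim.
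\end{proof}

\section{Examples}\label{sec:examples}

In each of Sections~\ref{sec:semilinear}--\ref{sec:delay} we truncate the coefficients outside the ball of radius $R$ and verify (LS~2) and (LS~3). The other requirements always follow in the same way, which we describe once.

Fix a dense sequence in $K^R$, and let $q_j(x)$ be its first point within distance $2^{-j}$ of $x$. Choose the solutions started at the points of the sequence as Borel functions of $\omega^+$. Define $X^R(\omega,x)$ as the locally uniform limit of the solutions started at $q_j(x)$ if this limit exists, and as the constant path $x$ otherwise. This map is Borel. The Lipschitz estimates below hold for adapted initial conditions. With the Borel--Cantelli lemma they show that $X^R_{s,\cdot}(\xi)$ is the solution started at $(s,\xi)$, for every $\F_s$-measurable $\xi$ with finite moments. Conditions (LS~1) and (LS~4) then follow from pathwise uniqueness, which holds up to any stopping time.

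We denote by $L_2$ the space of Hilbert--Schmidt operators. ``Locally Lipschitz'' means Lipschitz on bounded sets.

\subsection{Semilinear equations}\label{sec:semilinear}

Let $H\subset\widetilde H$ be separable Hilbert spaces with a continuous inclusion. Let $e^{tA}$ be a $C_0$-semigroup on $\widetilde H$ that restricts to a $C_0$-semigroup on $H$. We consider mild solutions in $E=H$ of
\begin{equation}\label{eq:semilinear}
dX=(AX+F(X))\,dt+G(X)\,dW,
\end{equation}
where $F:H\to\widetilde H$ and $G:H\to L(\ell^2,\widetilde H)$. We assume the following.
\begin{enumerate}
\item[(SE)] There is $\kappa\in(0,\frac12]$ such that the maps
\[
t^{1-\kappa}e^{tA}F:H\to H,\qquad t^{\frac12-\kappa}e^{tA}G:H\to L_2(\ell^2,H)
\]
are well defined, and are bounded and Lipschitz on each bounded set, uniformly in $t\in(0,1]$.
\end{enumerate}

\begin{theorem}\label{thm:semilinear}
Under \emph{(SE)}, equation \eqref{eq:semilinear} has a causal perfect cocycle on $H$.
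\end{theorem}

\begin{proof}
Compose $F$ and $G$ with the radial retraction onto the ball of radius $R$, and call the results $F^R$ and $G^R$. They satisfy the bounds in (SE) on all of $H$. For a continuous adapted process $Y$ set
\[
\Gamma_t(Y)=\int_0^te^{(t-r)A}F^R(Y_r)\,dr+\int_0^te^{(t-r)A}G^R(Y_r)\,dW_r.
\]
We claim that, for $p>1/\kappa$ and $h\le1$,
\begin{equation}\label{eq:Gamma}
\|\Gamma(Y)\|_{p,[0,h]}\le Ch^\kappa,\qquad\|\Gamma(Y)-\Gamma(Y')\|_{p,[0,h]}\le Ch^\kappa\|Y-Y'\|_{p,[0,h]}.
\end{equation}
For the first integral this is immediate from (SE). For the second, take $\alpha\in(1/p,\kappa)$. The factorization formula \cite[Sect.~5.3]{DZ} writes it as
\[
c_\alpha\int_0^t(t-r)^{\alpha-1}e^{(t-r)A}N_r\,dr,\qquad N_r=\int_0^r(r-q)^{-\alpha}e^{(r-q)A}G^R(Y_q)\,dW_q.
\]
The Burkholder--Davis--Gundy inequality and (SE) give $\|N_r\|_p\le Ch^{\kappa-\alpha}$ for $r\le h$. By H\"older's inequality the integral above is continuous in $t$, and its supremum on $[0,h]$ is at most $Ch^{\alpha-1/p}(\int_0^h|N_r|^p\,dr)^{1/p}$. This yields the first bound in \eqref{eq:Gamma}. The same computation for a difference yields the second.

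By \eqref{eq:Gamma}, the map $Y\mapsto e^{\cdot A}x+\Gamma(Y)$ is a contraction on a time interval that does not depend on $x$. Iterating over such intervals gives a unique continuous solution and (LS~2). The first bound in \eqref{eq:Gamma} gives (LS~3), with $K^R=H$, $S_t=e^{tA}$ and $\beta=\kappa$. Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:general}
Let $A$ generate any $C_0$-semigroup on a separable Hilbert space $H$, and let $F:H\to H$ and $G:H\to L_2(\ell^2,H)$ be locally Lipschitz. Then \eqref{eq:semilinear} has a causal perfect cocycle. If $F$ and $G$ are globally Lipschitz, it can be chosen with the properties listed in Proposition~\ref{prop:continuity}.
\end{corollary}

\begin{proof}
Condition (SE) holds with $\widetilde H=H$ and $\kappa=\frac12$. In the globally Lipschitz case no truncation is needed. The first bound in \eqref{eq:Gamma} then holds with the extra factor $1+\|Y\|_{p,[0,h]}$, which is enough for (LS~3).
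\end{proof}

The semigroup is not required to be analytic or compact, so wave, Schr\"odinger and transport equations are included.

\begin{remark}
Theorem~\ref{thm:semilinear} also covers the equation $\partial_tu=\partial_x^2u+f(u)+g(u)\dot W$ on $(0,1)$, with Dirichlet boundary conditions, space-time white noise and Lipschitz $f,g:\R\to\R$. Take $H=L^2(0,1)$ and $\widetilde H=H^{-1}(0,1)$. If $M_v$ is multiplication by $v$ and $p_t$ is the heat kernel, then
\[
\|e^{tA}M_v\|_{L_2}^2=\int_0^1p_{2t}(y,y)v(y)^2\,dy\le Ct^{-1/2}|v|^2.
\]
So \emph{(SE)} holds with $\kappa=\frac14$.
\end{remark}

\subsection{Locally monotone equations}\label{sec:variational}

Let $V\subset H\subset V^*$ be a Gelfand triple, where $(V,\|\cdot\|_V)$ is a separable reflexive Banach space and $E=H$ is a Hilbert space. Consider
\begin{equation}\label{eq:variational}
dX=(A(X)+F(X))\,dt+G(X)\,dW,
\end{equation}
where $F:H\to H$ and $G:H\to L_2(\ell^2,H)$ are locally Lipschitz. We assume that $A:V\to V^*$ is hemicontinuous and that, for some $q>1$, $m\ge0$ and $c,\delta>0$:
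\begin{enumerate}[(LM~1)]
\item $\langle A(u)-A(v),u-v\rangle\le c(1+\|v\|_V^q)(1+|v|^m)|u-v|^2$;
\item $\langle A(v),v\rangle\le-\delta\|v\|_V^q$;
\item $\|A(v)\|_{V^*}^{q/(q-1)}\le c(1+\|v\|_V^q)(1+|v|^m)$.
\end{enumerate}
We use the following facts from \cite[Th.~5.1.3 and Th.~4.2.5]{LR}. Suppose that $F$ and $G$ are bounded and globally Lipschitz, and that the initial condition is bounded. Then \eqref{eq:variational} has a unique variational solution. It is continuous in $H$, it belongs to $L^q_{\mathrm{loc}}([0,\infty);V)$, and It\^o's formula holds for the square of the norm of $H$.

\begin{theorem}\label{thm:variational}
Under these assumptions, equation \eqref{eq:variational} has a causal perfect cocycle on $H$.
\end{theorem}

\begin{proof}
Multiply $F$ and $G$ by a Lipschitz function of $|x|$ with values in $[0,1]$ that equals $1$ for $|x|\le R$ and $0$ for $|x|\ge R+1$. The resulting coefficients $F^R$ and $G^R$ are bounded and Lipschitz. Let $X$ be the corresponding solution, and let $K^R$ be the closed ball of radius $R+1$. By It\^o's formula and (LM~2), $|X|^2$ does not increase on any time interval on which $|X|>R+1$. Hence solutions started in $K^R$ stay in $K^R$.

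For $y\in K^R$ the same formula gives
\[
2\delta\int_0^T\|X_t(y)\|_V^q\,dt\le C+M_T,
\]
where $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_T\le C$. So the integral on the left has exponential moments of all orders, bounded uniformly in $y\in K^R$.

Let $x,y\in K^R$. Put $\rho_t=C_0(1+\|X_t(y)\|_V^q)$ and
\[
N_t=\exp\Big(-\int_0^t\rho_r\,dr\Big)|X_t(x)-X_t(y)|^2.
\]
If $C_0$ is large enough, It\^o's formula and (LM~1) give $N_t\le|x-y|^2+M'_t$, where $M'$ is a martingale with $d\langle M'\rangle_t\le CN_t^2\,dt$. The Burkholder--Davis--Gundy and Gronwall inequalities yield $\|N\|_{p,[0,T]}\le C|x-y|^2$ for every $p$. We remove the exponential weight by the Cauchy--Schwarz inequality and obtain (LS~2).

Let $S$ be the semiflow of $\dot u=A(u)$. By (LM~2) it preserves $K^R$ and fixes $0$, and
\[
2\delta\int_0^\infty\|S_tx\|_V^q\,dt\le|x|^2.
\]
By (LM~1) and Gronwall's inequality, the maps $S_h$, $h\le1$, are uniformly Lipschitz on $K^R$. In particular $S$ is jointly continuous.

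Now put $\rho_t=C_0(1+\|S_tx\|_V^q)$, so that $\int_0^1\rho_t\,dt\le C$. Since $X$, $S_\cdot x$, $F^R$ and $G^R$ are bounded, It\^o's formula and (LM~1) give
\[
\exp\Big(-\int_0^t\rho_r\,dr\Big)|X_t(x)-S_tx|^2\le Ct+M''_t,\qquad\langle M''\rangle_t\le Ct.
\]
Hence (LS~3) holds with $\beta=\frac14$, and Theorem~\ref{thm:main} applies.
\end{proof}

If $F$ and $G$ grow at most linearly, It\^o's formula bounds $\|X^R(x)\|_{2,[0,T]}$ uniformly in $R$. The explosion time is then almost surely infinite.

\begin{corollary}
Consider the Navier--Stokes equations in a smooth bounded planar domain, with Dirichlet boundary conditions, in the space $H$ of square integrable divergence-free fields. Let the force belong to $H$ and let the noise be $G(u)\,dW$, where $G:H\to L_2(\ell^2,H)$ is locally Lipschitz with at most linear growth. Then the solutions are global, and the equations have a causal perfect cocycle on $H$.
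\end{corollary}

\begin{proof}
Let $V$ be the space of divergence-free fields in $H^1_0$, and let $A(v)$ be the Leray projection of $\nu\Delta v-v\cdot\nabla v$. Then $\langle A(v),v\rangle=-\nu\|v\|_V^2$. For $w=u-v$, Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le C|w|\|w\|_V$ gives
\[
\langle A(u)-A(v),w\rangle\le-\nu\|w\|_V^2+C\|v\|_V|w|\|w\|_V\le C\|v\|_V^2|w|^2.
\]
It also gives $\|A(v)\|_{V^*}\le C\|v\|_V(1+|v|)$. So (LM~1)--(LM~3) hold with $q=m=2$.
\end{proof}

The porous medium operator ($V=L^q$, $H=H^{-1}$) and the $q$-Laplacian ($V=W^{1,q}_0$, $H=L^2$), with $q\ge2$ on a bounded domain, are monotone and satisfy the same assumptions; see \cite[Sect.~4.1]{LR}.

\subsection{Delay equations}\label{sec:delay}

Let $E=C([-1,0];\R^d)$, which satisfies (E). For a path $y$ write $X_t=y(t+\cdot)|_{[-1,0]}$, and consider
\begin{equation}\label{eq:delay}
dy(t)=f(X_t)\,dt+g(X_t)\,dW_t,\qquad X_0=x,
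\end{equation}
where $f:E\to\R^d$ and $g:E\to L_2(\ell^2,\R^d)$ are locally Lipschitz. This includes the singular equation $dy(t)=y(t-1)\,dW^1_t$, whose solution has no version that is continuous in $x$ \cite{Mo}.

\begin{theorem}\label{thm:delay}
Equation \eqref{eq:delay} has a causal perfect cocycle on $C([-1,0];\R^d)$.
\end{theorem}

\begin{proof}
Compose $f$ and $g$ with the radial retraction onto the ball of radius $R$, and take $K^R=E$. The truncated coefficients are bounded and Lipschitz. Picard iteration gives a unique solution, and the Burkholder--Davis--Gundy and Gronwall inequalities give (LS~2).

Set $(S_tx)(u)=x(\min(t+u,0))$. This is a jointly continuous semiflow of linear contractions. For $t\le1$,
\[
|X_t(x)-S_tx|=\sup_{0\le r\le t}|y(r)-y(0)|,
\]
so (LS~3) holds with $\beta=\frac12$. Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{An equation without a continuous flow}\label{sec:skorokhod}

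The following classical example (see \cite{Sk,GP}) shows that Corollary~\ref{cor:general} cannot be strengthened to give continuity in $x$. Take $H=\ell^2$, $A=0$, $F=0$ and $G(x)h=(x_kh_k)_k$. Then $G$ is a linear isometry from $H$ into $L_2(\ell^2,H)$, and the solution has coordinates
\begin{equation}\label{eq:skorokhod}
X^k_t(x)=x_k\exp(W^k_t-t/2).
\end{equation}
Almost surely, any version of $X_1$ agrees with \eqref{eq:skorokhod} at all rational multiples of the basis vectors. Since $\sup_kW^k_1=\infty$, it is unbounded in every neighbourhood of $0$. For the same reason, almost surely there is $x\in\ell^2$ for which the sequence \eqref{eq:skorokhod} at time $1$ is not in $\ell^2$. So no cocycle on $H$ can follow \eqref{eq:skorokhod} for all $x$ at once, and some convention such as our restart is needed.

\section{Appendix. Thresholding and chaining}

Both lemmas are elementary, and the second is a standard form of Kolmogorov's argument. We include the proofs for completeness.

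\begin{lemma}\label{lem:threshold}
Let $(\Z,\|\cdot\|)$ be a Banach space with an unconditional basis $(e_i)$. There are a constant $C$ and maps $T_\varepsilon:\Z\to\Z$, $\varepsilon>0$, such that
\[
\|T_\varepsilon z-z\|\le C\varepsilon,\qquad\|T_\varepsilon z-T_\varepsilon z'\|\le C\|z-z'\|,
\]
and $T_\varepsilon$ maps each compact set into the span of finitely many basis vectors.
\end{lemma}

\begin{proof}
Passing to an equivalent norm, we may assume that multiplying the coordinates by numbers in $[-1,1]$ does not increase the norm. For $z=\sum_iz_ie_i$ let $a_i(z)=\|\sum_{j\ge i}z_je_j\|$. The functions $a_i$ are $1$-Lipschitz and decrease to $0$ as $i\to\infty$, uniformly on compact sets. Let $\chi$ equal $0$ on $[0,\varepsilon]$ and $1$ on $[2\varepsilon,\infty)$, and be affine in between. Define
\[
T_\varepsilon z=\sum_i\chi(a_i(z))\,z_ie_i.
\]
The last assertion of the lemma is clear. The vector $z-T_\varepsilon z$ is supported on the indices with $a_i(z)<2\varepsilon$. These form a tail of $\N$, so $\|z-T_\varepsilon z\|\le2\varepsilon$.

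Let $\delta=\|z-z'\|$. If $\delta\ge\varepsilon$, then $\|T_\varepsilon z-T_\varepsilon z'\|\le\delta+4\varepsilon\le5\delta$. If $\delta<\varepsilon$, write
\[
T_\varepsilon z-T_\varepsilon z'=\sum_i\chi(a_i(z'))(z_i-z_i')e_i+\sum_i\big(\chi(a_i(z))-\chi(a_i(z'))\big)z_ie_i.
\]
The first sum has norm at most $\delta$. In the second, the multipliers are bounded by $\delta/\varepsilon$ and vanish unless $a_i(z)<3\varepsilon$. So its norm is at most $3\delta$.
\end{proof}

\begin{lemma}\label{lem:chaining}
Let $U$ be a subset of a unit cube in $\R^d$. Let $(\Xi_u)_{u\in U}$ be a random field with continuous sample paths and values in a separable Banach space. Suppose that
\[
\|\Xi_u\|_p\le\eta,\qquad\|\Xi_u-\Xi_v\|_p\le L|u-v|^\alpha,\qquad u,v\in U,
\]
where $p\ge1$ and $\alpha p>2d$. Then
\[
\Big\|\sup_{u\in U}|\Xi_u|\Big\|_p\le C\big(\eta+\sqrt{L\eta}\big),
\]
where $C$ depends only on $d$, $\alpha$ and $p$.
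\end{lemma}

\begin{proof}
The two assumptions give $\|\Xi_u-\Xi_v\|_p\le\sqrt{2L\eta}\,|u-v|^{\alpha/2}$. Choose sets $U_0\subset U_1\subset\dots$ such that $U_j$ is a maximal $2^{-j}$-separated subset of $U$. Then $U_j$ has at most $C2^{jd}$ points. Link each point of $U_{j+1}$ to a point of $U_j$ at distance at most $2^{-j}$. The largest increment of $\Xi$ along these links has $L^p$ norm at most
\[
C2^{jd/p}\sqrt{L\eta}\;2^{-j\alpha/2},
\]
and these bounds are summable in $j$. The maximum of $|\Xi|$ over $U_0$ has $L^p$ norm at most $C\eta$. This bounds the supremum over $\bigcup_jU_j$, which by continuity is the supremum over $U$.
\end{proof}

\end{document}
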